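\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
{\theoremstyle{definition} \newtheorem{defin}{Definition}[section]}
{\theoremstyle{remark} \newtheorem{example}{Example}[section]}

\newcommand{\Pbb}{{\mathbb{P}}}
\newcommand{\Qbb}{{\mathbb{Q}}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\Til}[1]{{\widetilde{#1}}}
\newcommand\csm{{c_{\mathrm{SM}}}}
\newcommand\cma{{c_{\mathrm{Ma}}}}
\newcommand\cfu{{c_{\mathrm{F}}}}
\newcommand\Eu{{\mathrm{Eu}}}
\DeclareMathOperator{\ind}{ind}

\title[An elementary proof of the interpolation formula]
{An elementary proof of the interpolation formula for singular hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

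\begin{document}

\begin{abstract}
We prove the Aluffi-Brasselet interpolation formula for the
Chern-Schwartz-MacPherson class of a `nice' hypersurface directly from the
definitions. The main step consists of two linear homotopies applied to the
radial vector field. The argument needs no resolution of singularities, no
sheaf theory, and no functoriality or specialization theorem for
MacPherson's classes.
\end{abstract}

\maketitle

\section{Introduction and statement of the result}\label{intro}

The total Chern class of a manifold extends to singular hypersurfaces in
more than one way. Paolo Aluffi and Jean-Paul Brasselet showed in \cite{AB}
that three of these extensions are tied by a single formula when the
singularities are sufficiently uniform. The purpose of this note is to give
a short and elementary proof of their theorem.

Throughout, $M$ is a nonsingular complex algebraic variety of dimension $n$,
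not necessarily complete or quasi-projective, and $X\subset M$ is a reduced
hypersurface with singular locus $Y'$. The letter $X$ also stands for
$c_1(\cO_M(X))$. The three classes live in the Chow group of $X$. They are
the Chern-Schwartz-MacPherson class $\csm(X)$ and the Chern-Mather class
$\cma(X)$, whose definitions are recalled in \S\ref{radial}, and Fulton's
class
$$\cfu(X)=c(TM)\cap\frac{[X]}{1+X}\quad.$$
At a point $p\in X$ we have the local Euler obstruction $\Eu_X(p)$ and the
Euler characteristic $\psi(p)$ of the Milnor fiber. Both equal $1$ if
$p\notin Y'$.

\begin{defin}[\cite{AB}]
The hypersurface $X$ is {\em nice\/} if $Y'$ is irreducible and nonsingular,
and the functions $\Eu_X$ and $\psi$ take constant values $\Eu$ and $\chi$
on $Y'$.
\end{defin}

\begin{theorem}[Aluffi-Brasselet]\label{main}
Let $X$ be a nice hypersurface. Then $\chi\ne\Eu$, and with
$\rho=\frac{1-\Eu}{\chi-\Eu}$ we have
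$$\csm(X)=\cfu(X)+\frac{1-\rho}{1+\rho X}\bigl(\cma(X)-\cfu(X)\bigr)
\quad\text{in $(A_*X)_\Qbb$.}$$
\end{theorem}

The number $\rho$ is the one for which $1_X=(1-\rho)\Eu_X+\rho\,\psi$. So
the substance of the theorem lies in the inequality $\chi\ne\Eu$ and in the
following expression for the MacPherson class of the function $\psi$:
\begin{equation}\label{key}
c_*(\psi)=(1+X)\,\cfu(X)-X\cdot\csm(X)\quad.
\end{equation}
This is one form of the formula of Adam Parusi\'nski and Piotr Pragacz for
the Milnor class (\cite{PP}, Theorem~0.2). We prove both facts from scratch.

The earlier routes to these facts rest on substantial theorems. The proof
in \cite{AB} compares two Segre classes, using Aluffi's formula for
$\csm(X)$ from \cite{A1} and the characteristic cycles computed in
\cite{PP}. That computation depends in turn on the work of Jo\"el
Brian\c con, Philippe Maisonobe and Michel Merle \cite{BMM}, on the local
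index theorem, and on a transversality theorem for relative polar varieties.
Xia Liao \cite{Li} has revisited these cycles by means of MacPherson's graph
construction. J\"org Sch\"urmann (\cite{Sch}, Corollary~0.2) obtains a
generalization of \eqref{key} from Jean-Louis Verdier's specialization
theorem \cite{V}. The shortest previous proof of \eqref{key} known to us is
that of Theorem~I in \cite{A2}. The calculation there is brief, but it
requires embedded resolution, MacPherson's theorem that $c_*$ commutes with
proper maps, and A'Campo's formula for $\psi$. The inequality $\chi\ne\Eu$
then needs a separate argument.

None of these results is used below. Apart from the definitions of the
objects in the statement, we need only the basic properties of Chern and
Euler classes, the Poincar\'e-Hopf theorem, and the curve selection lemma.
We count the zeros of a projection of the radial vector field on two
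divisors in a blow-up of $M$. One linear homotopy shows that the first count
is $\psi(p)$, and another shows that the second is $1$
(Proposition~\ref{two}). Intersecting the two divisors with each other then
gives \eqref{key}, and the first count also gives $\chi\ne\Eu$.

Our contribution is the proof of Proposition~\ref{two}, above all its second
homotopy. The statement of that proposition is equivalent to Corollary~2.4
in \cite{PP}, and the blow-up and its divisors come from \cite{A1}. The idea
of reading characteristic cycles off the form $df/f$ appears in the work of
Victor Ginzburg \cite{G} and, in a real setting, of Wilfried Schmid and Kari
Vilonen \cite{SV}. The first homotopy is the familiar conservation of number
behind Lagrangian specialization \cite{Sab}. The three preparatory lemmas
are known; we credit them where they occur, and include their proofs.

The whole argument is in \S\ref{radial}. In \S\ref{remex} we comment on the
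hypothesis and check the formula on two examples.

\section{Radial indices and characteristic classes}\label{radial}

Given $p\in X$, choose holomorphic coordinates $x_1,\dots,x_n$ centered at
$p$, and use the corresponding Hermitian metric. Let $B$ be a sufficiently
small closed ball about $p$, and let $R=\sum x_i\,\partial/\partial x_i$ be
the radial vector field. If $E$ is a subbundle of a pull-back of $TM|_B$, we
write $R_E$ for the orthogonal projection of $R$ to $E$. Evident pull-backs
are omitted from the notation.

Let $V$ be a complex space of pure dimension $k$, proper over a neighborhood
of $B$. Let $v$ be a continuous section of a complex vector bundle of rank
$k$ on the part $V_B$ lying over $B$. We call $v$ {\em admissible\/} if it
has no zeros over $\partial B$. It then pulls the Thom class back to a
relative Euler class $e(v)\in H^{2k}(V_B,V_{\partial B})$, whose value on
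the fundamental class is the {\em index\/} $\ind(v,V)$. The index extends
linearly to cycles. It is unchanged by isomorphisms of bundles, by proper
birational pull-backs, and by homotopies through admissible sections. If $D$
is the divisor of a holomorphic section $s$ of a line bundle on $V$, and $w$
is a section of a bundle of rank $k-1$ such that $(w,s)$ is admissible, then
\begin{equation}\label{cut}
\ind(w,[D])=\ind((w,s),V)\quad.
\end{equation}
Indeed, Thom classes are multiplicative, and the localized Euler class of
$s$ caps $[V]$ to $[D]$ (cf.~\cite{F}, \S\S19.1--19.2).

We recall the definitions of Robert MacPherson (\cite{Mac}; see \cite{F},
Example~19.1.7 for Chow groups). For a closed irreducible $Z\subset X$, let
$\nu:\widehat Z\to Z$ be the Nash blow-up, with its tautological bundle
$T\subset\nu^*TM$. For small $B$ the section $R_T$ vanishes only over $p$,
and one sets
$$\Eu_Z(p)=\ind(R_T,\widehat Z)\quad,\quad
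\cma(Z)=\nu_*\bigl(c(T)\cap[\widehat Z]\bigr)\quad.$$
(MacPherson uses the form $d|x|^2$, which the metric identifies with $2R$.)
The function $\Eu_Z$ is constructible, vanishes off $Z$, and equals $1$ at
nonsingular points of $Z$. Hence these functions form a basis of the group
of constructible functions on $X$, and $c_*$ is defined as the linear map to
$A_*X$ taking $\Eu_Z$ to $\cma(Z)$. Finally, $\csm(X)=c_*(1_X)$. If $X$ is
reducible, $\Eu_X$ and $\cma(X)$ are the sums over its components.

These definitions can be restated in terms of a single bundle. Let
$\pi:\Pbb\to M$ be the bundle of hyperplanes in $TM$, and let
$K\subset\pi^*TM$ be its tautological subbundle, of rank $n-1$. The
{\em conormal variety\/} $P_Z\subset\Pbb$ is the closure of the set of
hyperplanes containing the tangent space to $Z$ at a nonsingular point. It
is irreducible, of dimension $n-1$. The first lemma goes back to Claude
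Sabbah \cite{Sab}; see also \cite{K}.

\begin{lemma}\label{dict}
Let $V=\sum a_Z[P_Z]$, with all $Z\subset X$. For small $B$, the section
$R_K$ is admissible on $V$. The function $\varphi_V(p)=\ind(R_K,V)$
satisfies
$$\varphi_V=\sum(-1)^{n-1-\dim Z}a_Z\,\Eu_Z\quad,\quad
c_*(\varphi_V)=\pi_*\bigl(c(K)\cap V\bigr)\quad.$$
\end{lemma}

\begin{proof}
We may assume $V=[P_Z]$. Put $r=n-1-\dim Z$. The hyperplanes containing $T$
form a $\Pbb^r$-bundle $q:Q\to\widehat Z$, and $Q\to P_Z$ is proper and
birational, so we may compute on $Q$. The bundle $K/T$ has rank $r$, and its
Chern class on a fiber of $q$ is $(1+h)^{-1}$, where $h$ is the hyperplane
class. Thus $q_*(c_r(K/T)\cap[Q])=(-1)^r[\widehat Z]$, while the lower Chern
classes push forward to $0$ for reasons of dimension. Since
$c(K)=c(T)\,c(K/T)$, we get $\pi_*(c(K)\cap V)=(-1)^r\cma(Z)$.

In the orthogonal splitting $K\cong T\oplus K/T$, the first component of
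$R_K$ is $R_T$. So $R_K$ is admissible and homotopic to $(R_T,0)$. Hence
$e(R_K)=q^*e(R_T)\cup c_r(K/T)$, which gives $\varphi_V=(-1)^r\Eu_Z$.
\end{proof}

Let $Y$ be the subscheme of $M$ with ideal
$(f,\partial_1f,\dots,\partial_nf)$, where $f$ is an equation for $X$ on a
coordinate chart $U$. Its support is $Y'$. Let $\Til M$ be the blow-up of
$M$ along $Y$; its projection to $M$ is also denoted by $\pi$. We write
$\cY$ for the exceptional divisor, and set
$$\cX=\pi^{-1}(X)\quad,\quad\cH=\cX-\cY\quad.$$
If $g$ is a local equation for $\cY$, then $f=gs$ and $\partial_if=g\xi_i$,
where the functions $s,\xi_1,\dots,\xi_n$ have no common zeros. The map
$(s:\xi_1:\dots:\xi_n)$ embeds $\pi^{-1}(U)$ in $U\times\Pbb^n$, and $\cH$
is the effective divisor $s=0$. Therefore
$$\omega=\frac{df}f=\frac1s\sum\xi_i\,dx_i$$
defines over $U$ a homomorphism $\omega:\pi^*TM\to\cO(\cH)$, which is
surjective along $\cH$. Multiplying $f$ by a unit adds to $\omega$ a
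homomorphism with values in $\cO\subset\cO(\cH)$, and this does not change
$\omega|_\cH$. So $\omega|_\cH$ is globally defined. Its kernel embeds $\cH$
in $\Pbb$, and
\begin{equation}\label{chern}
K=\ker\omega\quad,\quad c(K)=\frac{c(TM)}{1+\cH}\qquad\text{on $\cH$.}
\end{equation}

The next lemma shows that Lemma~\ref{dict} applies to the cycles $[\cX]$ and
$[\cH]$. It is a special case of Lagrangian specialization (cf.~\cite{HMS},
and \cite{PP}, Remarks~2.1 and~2.5).

\begin{lemma}\label{conormal}
The divisors $\cX$ and $\cH$ have the same support, and each irreducible
component $D$ of this support is the conormal variety of $\pi(D)$.
\end{lemma}

\begin{proof}
Clearly $\cH\subset\cX$. Let $D$ be a component of $\cX$, and let $D'$ be a
prime divisor over $D$ in the normalization of $\Til M$. Near a general
point of $D'$ the normalization is nonsingular, and $D'$ is defined by a
holomorphic coordinate $u$ such that $f=u^m$, with $m\ge1$. As differential
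forms there,
$$\sum\xi_i\,dx_i=s\,\frac{df}f=m\,\frac su\,du\quad.$$
The left side is holomorphic, so $u$ divides $s$, and $D\subset\cH$. The
right side then restricts to zero on $D'$. At a general point, the tangent
space to $D'$ maps onto the tangent space to $\pi(D)$, so the latter lies in
the hyperplane $\sum\xi_i\,dx_i=0$. Thus $D\subset P_{\pi(D)}$, and both are
irreducible of dimension $n-1$.
\end{proof}

The last lemma is due to John Milnor (cf.~\cite{Mil}, Corollary~3.4 and
Lemma~4.3). It uses the curve selection lemma: if $p$ is in the closure of a
semianalytic set, then there is a real analytic arc $x(\tau)$ with $x(0)=p$
which lies in the set for $\tau>0$ (\cite{Lo}).

\begin{lemma}\label{milnor}
For small $B$, there is no point of $B\smallsetminus X$ at which
$df/f=\lambda\sum\bar x_i\,dx_i$ with $\lambda$ real and $\lambda\le0$.
\end{lemma}

\begin{proof}
Such points form a semianalytic set. If they accumulate at $p$, select an
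arc $x(\tau)$ as above. Evaluating on $x'(\tau)$ and taking real parts gives
$$\frac d{d\tau}\log|f|^2=\lambda(\tau)\,\frac d{d\tau}|x|^2\quad.$$
But $|f|^2$ and $|x|^2$ are analytic in $\tau$, zero at $\tau=0$, and
positive for $\tau>0$. So both have positive derivative for small $\tau>0$,
which contradicts $\lambda(\tau)\le0$.
\end{proof}

We now come to the main step.

\begin{prop}\label{two}
For every reduced hypersurface $X$,
$$\varphi_{[\cX]}=\psi\quad\text{and}\quad\varphi_{[\cH]}=1_X\quad.$$
\end{prop}

\begin{proof}
Fix $p\in X$ and an equation $f$ near $p$. By Lemma~\ref{conormal}, $\omega$
is surjective along $\pi^{-1}(p)$. As $\pi$ is proper, $\omega$ is
surjective over a small ball $B$. Thus $K=\ker\omega$ extends to a bundle on
all of $\Til M_B$; away from $\cX$ it is the tangent bundle to the level
sets of $f$. By Lemmas~\ref{dict} and~\ref{conormal}, the compact set
$$\Sigma=\{\text{zeros of $R_K$ in $\Til M$ lying over $\partial B$}\}$$
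does not meet $\cX$. Both homotopies below have first component $R_K$, so to
see that they are admissible we need only examine the second component on
$\Sigma$.

Take a small $t\ne0$ such that $|f|>|t|$ on $\Sigma$. The sections
$$(R_K\,,\ f-\tau t)\quad,\quad 0\le\tau\le1\quad,$$
of $K\oplus\cO$ are admissible. Applying \eqref{cut} at $\tau=0$ and at
$\tau=1$ gives $\ind(R_K,[\cX])=\ind(R_K,F)$, where $F=B\cap f^{-1}(t)$ is
the Milnor fiber. On $F$ the field $R_K$ is half the gradient of the
restriction of $|x|^2$, and it has no zeros on $\partial B$. So $F$ is
transverse to $\partial B$, and $R_K$ points outward along $\partial F$. By
the Poincar\'e-Hopf theorem, its index is the Euler characteristic $\psi(p)$
of $F$.

Next, let $\mathbf 1$ be the canonical section of $\cO(\cH)$, whose divisor
is $\cH$. Consider the sections
$$\bigl(R_K\,,\ (1-\tau)\,\mathbf 1+\tau\,\omega(R)\bigr)\quad,\quad
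0\le\tau\le1\quad,$$
of $K\oplus\cO(\cH)$. At a point of $\Sigma$ the vector $R$ is orthogonal to
$\ker\omega$, so $df/f=\lambda\sum\bar x_i\,dx_i$ for some complex number
$\lambda$. The second component there is $1-\tau+\tau\lambda|x|^2$, which is
nonzero by Lemma~\ref{milnor}. Hence these sections are admissible. At
$\tau=0$ the index is $\ind(R_K,[\cH])$, by \eqref{cut}. At $\tau=1$ the
section is the image of $R$ under the isomorphism
$$\pi^*TM\longrightarrow K\oplus\cO(\cH)$$
given by orthogonal projection and $\omega$. Its index is therefore
$\ind(R,\Til M)=\ind(R,M)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{two}, Lemma~\ref{dict} and \eqref{chern},
$$c_*(\psi)=c(TM)\cap\pi_*\frac{[\cX]}{1+\cH}\quad,\quad
\csm(X)=c(TM)\cap\pi_*\frac{[\cH]}{1+\cH}\quad.$$
We have $\cH\cdot[\cX]=\cX\cdot[\cH]$ in the Chow group of the common
support of the two divisors (\cite{F}, Theorem~2.4). Hence
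$$\frac{[\cX]}{1+\cH}=[\cX]-\cX\cdot\frac{[\cH]}{1+\cH}\quad.$$
Since $\pi_*[\cX]=[X]$, the projection formula now gives \eqref{key}.

The divisor $\cY\subset\cX$ is not empty, so $[\cX]$ has a component $P_Z$
with $Z\subset Y'$. By Lemma~\ref{dict}, the basis element $\Eu_Z$ occurs in
$\psi=\varphi_{[\cX]}$ with nonzero coefficient. It does not occur in
$\Eu_X$, because $Z$ is not a component of $X$. So $\psi\ne\Eu_X$. These
functions agree off $Y'$, and therefore $\chi\ne\Eu$.

Finally, $1_X=(1-\rho)\Eu_X+\rho\,\psi$. This is clear off $Y'$, and on $Y'$
it is the definition of $\rho$. Applying $c_*$ and using \eqref{key}, we
find
$$\aligned
(1+\rho X)\,\csm(X)&=(1-\rho)\,\cma(X)+\rho\,(1+X)\,\cfu(X)\\
&=(1+\rho X)\,\cfu(X)+(1-\rho)\bigl(\cma(X)-\cfu(X)\bigr)\quad.
\endaligned$$
Dividing by $1+\rho X$ completes the proof.
\end{proof}

\section{Remarks and examples}\label{remex}

The proof makes no use of the smoothness or irreducibility of $Y'$. Identity
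\eqref{key} holds in $A_*X$ for every reduced hypersurface, and the
interpolation formula follows for any $\rho\in\Qbb$ such that
\begin{equation}\label{weak}
(1-\rho)\,\Eu_X(p)+\rho\,\psi(p)=1\quad\text{for all $p\in Y'$.}
\end{equation}

When $X$ is nice, we also recover the description of $\cY$ on which the
proof in \cite{AB} is based. In that case
$\varphi_{[\cY]}=\psi-1_X=(\chi-1)\,\Eu_{Y'}$, so Lemma~\ref{dict} shows
that
$$[\cY]=(-1)^{\dim X-\dim Y'}(\chi-1)\,[P_{Y'}]\quad.$$

\begin{example}
{\em The cone $X\subset\Pbb^3$ over a nonsingular plane curve of degree
$d\ge2$.\/} At the vertex we may take $f$ homogeneous. Euler's identity then
reads $\omega(R)=d\cdot\mathbf 1$, so the second homotopy in
Proposition~\ref{two} simply rescales $\mathbf 1$. Here $\Eu=1-(d-1)^2$ and
$\chi=1+(d-1)^3$, so $\rho=1/d$. The classes $\cfu(X)$ and $\cma(X)$ differ
only in dimension $0$, where their degrees are $d(d^2-4d+6)$ and $d(5-2d)$.
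According to Theorem~\ref{main}, the degree of $\csm(X)$ is
$$(d^2-4d+6)+(d-1)(5-2d)=1+3d-d^2\quad,$$
which is indeed the Euler characteristic of the cone.
\end{example}

\begin{example}
{\em The union $X\subset\Pbb^3$ of a quadric cone and a plane missing its
vertex.\/} The singular locus consists of a conic, where
$(\Eu_X,\psi)=(2,0)$, and of the vertex, where $(\Eu_X,\psi)=(0,2)$. So $X$
is not nice, but \eqref{weak} holds with $\rho=\frac12$. Writing $h$ for the
hyperplane class, the push-forwards of $\cfu(X)$ and $\cma(X)$ to $\Pbb^3$
are $3h+3h^2+9h^3$ and $3h+7h^2+5h^3$. The interpolation formula gives
$$3h+3h^2+9h^3+\frac{4h^2-4h^3}{2+3h}=3h+5h^2+4h^3\quad.$$
This agrees with the push-forward of $\csm(X)$ obtained by
inclusion-exclusion from the cone, the plane and the conic:
$$(2h+4h^2+3h^3)+(h+3h^2+3h^3)-(2h^2+2h^3)\quad.$$
\end{example}

\end{document}
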